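\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ODD}{\mathbf{O}(D,D)}
\newcommand{\Spin}{\mathbf{Spin}}
\newcommand{\so}{\mathbf{so}}
\newcommand{\half}{\tfrac12}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Grad}{\mathsf{grad}}
\newcommand{\Div}{\mathsf{div}}
\newcommand{\Dir}{\mathsf{Dirac}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bp}{{\bar p}}
\newcommand{\bq}{{\bar q}}
\newcommand{\br}{{\bar r}}
\newcommand{\bs}{{\bar s}}
\newcommand{\bR}{\bar R}
\newcommand{\bM}{\bar M}
\newcommand{\bV}{\bar V}
\newcommand{\bPhi}{\bar\Phi}
\newcommand{\tq}{\tilde q}
\newcommand{\eps}{\varepsilon}
\newcommand{\hd}{\hat\delta}

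\begin{document}
\title{Classification of covariant wave operators and fermions\\ in double field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Jeon, Lee and Park constructed four covariant Dirac operators for the dilatino and gravitino of double field theory. We determine the flat limits of all covariant linear differential operators, of any order, between arbitrary finite-dimensional representations of the two local Lorentz groups, in every dimension $D\geq4$. They are generated by the gradient, the divergence, the Dirac operator and the box operator, each of which extends to all curved backgrounds. Manifest $\ODD$ symmetry is not assumed: T-duality along isometries suffices. For $D\geq5$ we also list, on arbitrary backgrounds, all covariant operators with one or two derivatives. It follows that the four Dirac operators form a complete set. Moreover, a covariant free field can propagate without ghosts only if it is a scalar, a vector or a spinor under each Lorentz group. The dilatino and gravitino representations are thus the only ones available for fermions.
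\end{abstract}

\tableofcontents

\section{Introduction}
T-duality relates closed string backgrounds with isometries~\cite{Buscher}, and it acts differently on left- and right-moving Lorentz indices~\cite{Sen,Hassan}. Double field theory (DFT) builds both facts into the geometry~\cite{Siegel,HZ,HHZ}. The NS-NS fields are arranged into a double-vielbein $(V_{Ap},\bV_{A\bp})$ and a dilaton $d$, on which $\ODD$ acts linearly, and the local Lorentz group becomes $\Spin(1,D{-1})\times\Spin(D{-1},1)$.

This geometry has no covariant connection that is determined by the physical fields, and no physical Riemann tensor~\cite{Siegel,JLPgeom,CSW,HZRiem}. Matter therefore cannot be coupled by minimal substitution, and each covariant operator has to be found separately. For a dilatino $\rho$ and a gravitino $\psi_\bp$, Jeon, Lee and Park~\cite{JLP} obtained from their semi-covariant derivative the four operators
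\be
\gamma^A\cD_A\rho\,,\qquad \gamma^A\cD_A\psi_\bp\,,\qquad \bV^A{}_\bp\cD_A\rho\,,\qquad \bV^{A\bp}\cD_A\psi_\bp\,,
\label{four}
\ee
together with a `primed' copy. These agree with the operators of Coimbra, Strickland-Constable and Waldram~\cite{CSW}, and they underlie supersymmetric DFT~\cite{HK,JLPRR,JLPS}. Covariant gradients, divergences and Laplacians are known for certain projected tensors~\cite{JLPgeom,JLP}; for the mathematical side see~\cite{GF,SV,CS}. The most general construction we know of is the box operator of Lee and Park~\cite{LP}. It acts on tensors of any rank and was proposed as a kinetic operator for all bosonic string modes.

These works give sufficient conditions for covariance. The negative results that we know of concern curvature tensors~\cite{HZRiem}, and invariant actions up to order $\alpha'^3$~\cite{HW}. They do not decide whether further operators exist, for instance a Rarita--Schwinger operator for a spin-$\frac52$ field, a transversality condition for a massive string mode, or a higher-order substitute for either.

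In this paper we settle this question. Our results are as follows.
\begin{enumerate}
\item \textit{Classification to all orders.} Let $D\geq4$. Every covariant linear differential operator between irreducible representations equals, up to an operator that vanishes on Minkowski space, a unique linear combination of the products $\Delta^mX\bar X$. Here $\Delta$ is the box operator, $X$ is an entry of Table~\ref{TAB}, and $\bar X$ is an entry of its mirror image. All these products are covariant on arbitrary backgrounds.
\item \textit{Exact classification up to two derivatives.} Let $D\geq5$. For one-derivative operators there is no remainder. For two-derivative operators the remainder is multiplication by the DFT Ricci tensor and scalar curvature.
\item \textit{Allowed matter.} In a covariant free theory without ghosts, every propagating field is a scalar, a vector or a spinor under each of the two Lorentz groups. These are the representations of the massless level of the closed superstring.
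\end{enumerate}
Our notion of covariance is weaker than that of~\cite{JLP}. We ask only for an operator of ordinary supergravity that respects T-duality along spacelike isometries. The results therefore also apply to operators that are not written in doubled variables.

The problem resembles the classification of conformally invariant operators through their flat limits, begun at first order by Fegan~\cite{Fegan}. There, some flat operators have no curved extension~\cite{Graham}. Here every flat operator that satisfies our necessary condition has one.

Section~\ref{SECconv} fixes the conventions and defines covariance. Section~\ref{SECexist} presents the generators and verifies their covariance. Section~\ref{SECclass} proves the first two results, and section~\ref{SECghost} proves the third. We close in section~\ref{SECsum} with comments on the scope of the assumptions.

\section{Conventions\label{SECconv}}
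We follow the index conventions of~\cite{JLP}. Capital indices are $\ODD$ vector indices. The two Lorentz metrics are $\eta_{pq}=\mathrm{diag}(-+\cdots+)$ and $\bar\eta_{\bp\bq}=-\eta_{pq}$. The background fields are
\be
V_{Ap}=\frac1{\sqrt2}\begin{pmatrix}(e^{-1})_p{}^\mu\\ (B+e)_{\nu p}\end{pmatrix},\qquad
\bV_{A\bp}=\frac1{\sqrt2}\begin{pmatrix}(\bar e^{-1})_\bp{}^\mu\\ (B+\bar e)_{\nu\bp}\end{pmatrix},\qquad
e^{-2d}=\sqrt{-g}\,e^{-2\phi}\,,
\ee
where $e$ and $\bar e$ are two vielbeins for the metric $g$. We collect the frames into $E_{Aa}$, with $a=(p,\bp)$, and set $\partial_a=E^A{}_a\partial_A$. Nothing depends on the dual coordinates, so $\partial^af\,\partial_af'=0$ for any functions $f,f'$. Diffeomorphisms and $B$-field gauge transformations act through the generalized Lie derivative,
\be
\delta_\xi E_{Aa}=\xi^B\partial_BE_{Aa}+(\partial_A\xi_B-\partial_B\xi_A)E^B{}_a\,,\qquad
\delta_\xi d=\xi^A\partial_Ad-\half\partial_A\xi^A\,.
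\label{gauge}
\ee

A matter field $T$ takes values in $R\otimes\bR$, where $R$ and $\bR$ are finite-dimensional irreducible complex representations of the unbarred and the barred Lorentz group. Reality conditions can be imposed afterwards. We write $\one$ for the trivial representation, $W$ for the vector, and $S$ for an irreducible spinor, which is chiral for even $D$. We call these representations \textit{elementary}. The components of $T$ are $\ODD$ singlets and obey $\delta_\xi T=\xi^A\partial_AT$. The local Lorentz transformations are
\be
\delta E_{Aa}=\lambda_a{}^bE_{Ab}\,,\qquad \delta T=(\lambda+\bar\lambda)T\,,\qquad
\lambda=\half\lambda_{pq}M^{pq}\,,\qquad\bar\lambda=\half\lambda_{\bp\bq}\bM^{\bp\bq}\,,
\ee
with $M^{pq}=\half\gamma^{pq}$ on spinors.

The unprimed fermions of~\cite{JLP} lie in $S\otimes\one$ and $S\otimes\bar W$. The primed ones are not $\ODD$ singlets. They become singlets, in $\one\otimes\bar S$ and $W\otimes\bar S$, once their indices are converted with $e^{-1}\bar e$ and its spinorial lift. This is the form used in~\cite{CSW,JLPRR,JLPS}.

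Consider a linear differential operator $\cO$ of finite order, from $R\otimes\bR$ to $R'\otimes\bR'$. Its coefficients may be arbitrary smooth functions of $e,\bar e,B,\phi$ and finitely many of their derivatives. We call $\cO$ \textit{covariant} if it satisfies the following two conditions.
\begin{itemize}
\item[(G)] It is covariant under diffeomorphisms, $B$-field gauge transformations and both local Lorentz symmetries.
\item[(T)] Suppose that the background and $T$ are independent of $D-2$ coordinates whose directions span a spacelike subspace. Then $\cO T$ is unchanged when $E_{Aa}$ is rotated by an element, close to the identity, of the corresponding $\mathbf{O}(D{-2},D{-2})$, with $d$ and $T$ held fixed.
\end{itemize}
Every $\ODD$ covariant operator of DFT satisfies (T). So does any operator that satisfies (G) and respects Buscher duality along spacelike isometries, because such dualities, linear coordinate changes and constant shifts of $B$ generate the group in (T).

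By \textit{Minkowski space} we mean the background $e=\bar e=1$, $B=0$, $\phi=0$. On it we identify the two Lorentz algebras with $\so(W)$, and a dot denotes contraction with $\eta$. For $v,w\in W$ we define
\be
(v\wedge w)\,u:=v\,(w\cdot u)-w\,(v\cdot u)\,.
\ee
We write $M(v,w)=v_pw_qM^{pq}$ for the action of $v\wedge w$ in any unbarred representation, and $\bM(v,w)$ for its action in any barred one. On the plane wave $\chi_k:=\exp(i\sqrt2\,k_\mu x^\mu)$, both $\partial_p$ and $\partial_\bp$ act as multiplication by the components of $ik$. The \textit{flat symbol} of $\cO$ is the polynomial defined on Minkowski space by
\be
\cO(u\chi_k)=\sigma(k)u\,\chi_k\,,\qquad \sigma(k)\in\Hom(R,R')\otimes\Hom(\bR,\bR')\,.
\ee

\section{Covariant operators for arbitrary representations\label{SECexist}}
The operators of this section are due to~\cite{Siegel,JLPgeom,CSW,JLP,LP}. We need them for all representations, including spinorial ones, so we give a short direct verification. It uses the flux formulation~\cite{Siegel,Flux}.

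\subsection{Fluxes: review}
Set
\be
\Omega_{abc}=(\partial_aE^A{}_b)E_{Ac}\,,\qquad F_{abc}=\Omega_{abc}+\Omega_{bca}+\Omega_{cab}\,,\qquad F_a=e^{2d}\partial_A(e^{-2d}E^A{}_a)\,.
\ee
The fluxes $F_{abc}$ and $F_a$ are $\ODD$ singlets and scalars under (\ref{gauge}). The former is totally antisymmetric, and
\be
[\partial_a,\partial_b]=F_{ab}{}^c\partial_c\,.
\label{comm}
\ee
Any operator built from the fluxes and $\partial_a$ is thus covariant under $\ODD$ and under (\ref{gauge}). Only the Lorentz symmetries have to be checked. Let $\hd$ denote the part of a Lorentz variation that contains derivatives of the parameter. Then
\be
\hd F_{abc}=\partial_a\lambda_{bc}+\partial_b\lambda_{ca}+\partial_c\lambda_{ab}\,,\qquad \hd F_a=\partial^b\lambda_{ab}\,.
\label{anom}
\ee
Since $\lambda_{p\bq}=0$, the combinations
\be
\Phi_\br:=-\half F_{\br pq}M^{pq}\,,\qquad \bPhi_r:=-\half F_{r\bp\bq}\bM^{\bp\bq}
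\ee
obey $\hd\Phi_\br=-\partial_\br\lambda$ and $\hd\bPhi_r=-\partial_r\bar\lambda$. Each is a connection for one Lorentz group along the directions of the other.

\subsection{Gradient, divergence and Dirac operator}
For arbitrary $\bR$, define
\be
\begin{array}{ll}
(\Grad\,T)_p=(\partial_p+\bPhi_p)T\,,&\quad R=\one\,,\\[3pt]
\Div\,T=(\partial_p+F_p+\bPhi_p)T^p\,,&\quad R=W\,,\\[3pt]
\Dir\,T=\left[\gamma^p(\partial_p+\half F_p+\bPhi_p)-\tfrac1{12}F_{pqr}\gamma^{pqr}\right]T\,,&\quad R=S\,.
\end{array}
\label{first}
\ee
Covariance under the barred group is evident, and so is the full covariance of $\Grad$. For $\Div$, the variation $\hd(\partial_pT^p)=\partial^p\lambda_{pq}T^q$ cancels against $\hd F_pT^p$. For $\Dir$ we have
\be
\hd(\gamma^p\partial_pT)=\left(\tfrac14\partial_p\lambda_{qr}\gamma^{pqr}+\half\partial^q\lambda_{qr}\gamma^r\right)T\,,
\ee
which the two flux terms cancel by (\ref{anom}).

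Exchanging barred and unbarred objects gives the mirror operators $\overline{\Grad}$, $\overline{\Div}$ and $\overline{\Dir}$. In this notation the four expressions (\ref{four}) are $\Dir\,\rho$, $\Dir\,\psi$, $\overline{\Grad}\,\rho$ and $\overline{\Div}\,\psi$.

\subsection{Box operator}
Now let both $R$ and $\bR$ be arbitrary. Consider
\be
\begin{array}{l}
\Delta_0=(\partial_p+F_p)\partial^p=-(\partial_\bp+F_\bp)\partial^\bp\,,\\[3pt]
\Delta_1=-(\partial_\bp+F_\bp+\Phi_\bp)(\partial^\bp+\Phi^\bp)\,,\qquad
\Delta_2=(\partial_p+F_p+\bPhi_p)(\partial^p+\bPhi^p)\,,\\[3pt]
\cF_{pq}=\partial_p\bPhi_q-\partial_q\bPhi_p+[\bPhi_p,\bPhi_q]-F_{pq}{}^r\bPhi_r\,.
\end{array}
\ee
The two forms of $\Delta_0$ agree because their difference is $e^{2d}\partial_Ae^{-2d}\partial^A=0$. We define
\be
\Delta:=\Delta_1+\Delta_2-\Delta_0+M^{pq}\cF_{pq}\,.
\label{box}
\ee

Under the unbarred group $\Delta_1$ is covariant. The difference $\Delta_2-\Delta_0$ equals $2\bPhi^p\partial_p$ plus zeroth order terms that are invariant under this group. Hence, by (\ref{anom}),
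\be
\hd\left[(\Delta_2-\Delta_0)T\right]=2\bPhi^r(\partial_r\lambda)T\,,\qquad
\hd\cF_{pq}=-\bPhi^r\partial_r\lambda_{pq}\,.
\ee
Under the barred group $\Delta_2$ is covariant. In the same way, and with (\ref{comm}),
\be
\hd\left[(\Delta_1-\Delta_0)T\right]=-2\Phi^\br(\partial_\br\bar\lambda)T\,,\qquad
\hd\cF_{pq}=-[\partial_p,\partial_q]\bar\lambda+F_{pq}{}^r\partial_r\bar\lambda=-F_{\br pq}\partial^\br\bar\lambda\,.
\ee
In both cases the two contributions cancel in (\ref{box}). So $\Delta$ is covariant, and its flat symbol is $-k^2$.

Altogether, the products $\Delta^mX\bar X$ are covariant on every background, for $X$ in Table~\ref{TAB} and $\bar X$ in its mirror image.

\begin{table}[ht]
\begin{center}
\begin{tabular}{||c|c|c||}
\hline
$R\rightarrow R'$&operator $X$&flat symbol, up to a constant\\
\hline
$R\rightarrow R$, any $R$&identity&$1$\\
$\one\rightarrow W$&$\Grad$&$k_p$\\
$W\rightarrow\one$&$\Div$&$k^p$\\
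$W\rightarrow W$&$\Grad\,\Div$&$k_pk^q$\\
$S\rightarrow S'$&$\Dir$&$\gamma^pk_p$\\
\hline
\end{tabular}
\caption{The unbarred factors. The barred representation is an arbitrary spectator. For even $D$ the spinors $S$ and $S'$ have opposite chiralities, and for odd $D$ they coincide.}
\label{TAB}
\end{center}
\end{table}

\section{Classification\label{SECclass}}
Let $\cO$ be a covariant operator, and let $D\geq4$. We first show that its flat symbol factorizes into unbarred and barred parts. We then derive a Ward identity for each part and solve it.

\subsection{T-duality of plane waves}
Parametrize the backgrounds near Minkowski space by $E_a=(e^h)_a{}^b\mathring E_b$, where $\mathring E$ is the flat frame and $h_{ab}=-h_{ba}$. The components $h_{pq}$ and $h_{\bp\bq}$ can be removed by local Lorentz transformations. Take
\be
h_{p\br}=\eps_p\bar\eps_\br\,\chi_q\,,\qquad\delta d=0\,,
\label{wave}
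\ee
and write the first order change of $\cO$ as
\be
\delta\cO\,(u\chi_k)=\tau(\eps,\bar\eps;q,k)u\,\chi_{k+q}\,.
\ee
The function $\tau$ is bilinear in $\eps,\bar\eps$ and polynomial in $q,k$.

Let $U$ be a $(D{-2})$-dimensional spacelike subspace orthogonal to $q$ and $k$. Nothing depends on the directions in $U$. Consider the constant $\ODD$ matrix that fixes $\mathring V$ and rotates $\mathring{\bV}$ by an element of $\mathbf{SO}(U)$. It belongs to the group in (T); this is the familiar relative rotation of left- and right-movers~\cite{Sen}. Follow it by the constant barred Lorentz transformation that restores $\mathring E$. The combined map rotates the barred indices of $h$ and $T$, and fixes $q$ and $k$. Covariance under it gives, for $v,w\in U$,
\begin{gather}
[\bM(v,w),\sigma(k)]=0\,,\label{Ts}\\
[\bM(v,w),\tau(\eps,\bar\eps;q,k)]=\tau\big(\eps,(v\wedge w)\bar\eps;q,k\big)\,.\label{Tt}
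\end{gather}

Both identities extend beyond spacelike $U$. For timelike $k$, any two vectors $v,w\perp k$ lie in a suitable $U$, so (\ref{Ts}) holds for them. Substituting $k^2v-(k\cdot v)k$ for $v$, and likewise for $w$, turns it into a polynomial identity. Hence (\ref{Ts}) holds for all complex $k$ with $k^2\neq0$ and all $v,w\perp k$.

For (\ref{Tt}), fix a real null $q\neq0$. The space $\{q,k\}^\perp$ is spacelike whenever $q\cdot k\neq0$, and it depends continuously on $k$ as long as $k$ is not parallel to $q$. Hence (\ref{Tt}) also holds for spacelike $k\perp q$ and all $v,w\in\{q,k\}^\perp$. In that case $q$ itself is an allowed choice of $v$.

\subsection{Factorization of the symbol}
We call a polynomial $f:W\rightarrow\Hom(R,R')$ \textit{equivariant} if
\be
[M(v,w),f(k)]=\frac{d}{dt}f\big(k+t\,(v\wedge w)k\big)\Big|_{t=0}\,.
\label{equiv}
\ee
We use two classical facts, see \textit{e.g.}~\cite{GW}. First, every polynomial on $W$ is uniquely a sum of powers of $k^2$ times harmonic polynomials. Consequently, restriction identifies the harmonic polynomials with the polynomial functions on any complex quadric $k^2=\mathrm{const}$, including the null cone. Second, the complex spin group acts transitively on the nonzero vectors of each quadric. For $k^2\neq0$ the stabilizer is connected, with Lie algebra $\so(k^\perp)$.

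Let $\{Y_i\}$ be a basis of homogeneous, harmonic, equivariant polynomials with values in $\Hom(R,R')$. Define $\{\bar Y_j\}$ likewise for $\Hom(\bR,\bR')$. The two facts have the following consequences.
\begin{itemize}
\item[(a)] The $Y_i(k)$ are linearly independent at every $k\neq0$. Indeed, a combination that vanishes at $k$ vanishes on the quadric through $k$, and so vanishes identically.
\item[(b)] For $k^2\neq0$ the $Y_i(k)$ span the $\so(k^\perp)$-invariant elements of $\Hom(R,R')$. Indeed, an invariant element extends to an equivariant polynomial function on the quadric, and hence to a harmonic one.
\end{itemize}

Ordinary Lorentz invariance of Minkowski space makes $\sigma$ equivariant under the diagonal action $M+\bM$. With (\ref{Ts}), it follows that $\sigma(k)$ is invariant under the barred and the unbarred $\so(k^\perp)$ separately. By (b), $\sigma(k)$ lies in the span of the $Y_i(k)\otimes\bar Y_j(k)$ for $k^2\neq0$. By (a) these vectors frame a subbundle over $\mathbb{C}^D\setminus\{0\}$. The expansion coefficients are therefore regular away from the origin, and so they are polynomials. They are also Lorentz invariant. Thus
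\be
\sigma(k)=\sum_{i,j}c_{ij}(k^2)\,Y_i(k)\otimes\bar Y_j(k)=\sum_jf^{(j)}(k)\otimes\bar Y_j(k)\,,
\label{fact}
\ee
where the $c_{ij}$ are polynomials and $f^{(j)}:=\sum_ic_{ij}Y_i$ is equivariant.

\subsection{A chiral Ward identity}
Choose real vectors $q\neq0$, $k$ and $\zeta$ with
\be
q^2=0\,,\qquad q\cdot k=0\,,\qquad q\cdot\zeta=0\,,
\label{kin}
\ee
and let $k$ be spacelike. On Minkowski space, perform the gauge transformation (\ref{gauge}) with $\xi^A=\mathring V^A{}_p\zeta^p\chi_q$. It produces $h_{ab}=\partial_b\xi_a-\partial_a\xi_b$, that is,
\be
h_{pr}=-i(q_p\zeta_r-\zeta_pq_r)\chi_q\,,\qquad h_{p\br}=i\zeta_pq_\br\,\chi_q\,,\qquad h_{\bp\br}=0\,,\qquad\delta d=0\,.
\ee
We cancel $h_{pr}$ by the local Lorentz transformation $\lambda=i\chi_qM(q,\zeta)$. A plane wave then varies by
\be
\delta(u\chi_k)=i\big(\zeta\cdot k+M(q,\zeta)\big)u\,\chi_{k+q}\,,
\ee
and condition (G) reads
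\be
\big(\zeta\cdot k+M(q,\zeta)\big)\sigma(k)-\sigma(k+q)\big(\zeta\cdot k+M(q,\zeta)\big)=\tau(\zeta,q;q,k)\,.
\label{Ward}
\ee
The right-hand side is unknown. We use T-duality to project it out.

Pick a null vector $\tq\perp k$ with $q\cdot\tq=1$, and a unit vector $n$ orthogonal to $k,q,\tq$. This is possible because $D\geq4$. Acting by commutators on $\Hom(\bR,\bR')$, the generators $\bM(q,n)$, $\bM(q,\tq)$ and $\bM(\tq,n)$ span an $\mathbf{sl}(2)$. We call the eigenvalue of $\bM(q,\tq)$ the barred weight. The generator $\bM(q,n)$ raises it by one. Since $(q\wedge n)n=q$ and $(q\wedge n)q=0$, equation (\ref{Tt}) gives
\be
\tau(\zeta,q;q,k)=[\bM(q,n),\tau(\zeta,n;q,k)]\,,\qquad [\bM(q,n),\tau(\zeta,q;q,k)]=0\,.
\ee
In a finite-dimensional $\mathbf{sl}(2)$ module, a vector that lies in both the image and the kernel of the raising operator has only strictly positive weights. So the right-hand side of (\ref{Ward}) has no component of barred weight zero.

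On the left-hand side we insert (\ref{fact}). We have $(q\wedge\tq)(k+tq)=tq$. By equivariance, the coefficient of $t^m$ in $\bar Y_j(k+tq)$ therefore has barred weight $m$. In particular the weight zero part of $\bar Y_j(k+q)$ is $\bar Y_j(k)$. Take the weight zero part of (\ref{Ward}) and use (a). We find that each $f=f^{(j)}$ satisfies
\be
\boxed{\;f(k+q)\big(\zeta\cdot k+M(q,\zeta)\big)=\big(\zeta\cdot k+M(q,\zeta)\big)f(k)\;}
\label{key}
\ee
subject to (\ref{kin}). Starting from $\xi^A=\mathring{\bV}{}^A{}_\bp\zeta^\bp\chi_q$ instead gives the mirror identity for $\sum_jc_{ij}\bar Y_j$.

\subsection{Solution of the Ward identity}
Equation (\ref{key}) is preserved by a common rescaling of $k$ and $q$, so we may take $f\neq0$ to be homogeneous. Abbreviate $M=M(q,\zeta)$ and expand
\be
f(k+tq)=\sum_{m\geq0}t^mf_m\,.
\ee
Replace $q$ by $tq$ in (\ref{key}). The coefficient of $t^{m+1}$ gives
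\be
f_mM=-(\zeta\cdot k)f_{m+1}\,,\qquad m\geq1\,.
\label{rec1}
\ee
Since $(q\wedge\zeta)(k+tq)=(\zeta\cdot k)q$, equivariance gives $[M,f_m]=(m+1)(\zeta\cdot k)f_{m+1}$. Hence
\be
Mf_m=m\,(\zeta\cdot k)f_{m+1}\,,\qquad m\geq1\,.
\label{rec2}
\ee
We can now evaluate $Mf_mM$ in two ways:
\be
(Mf_m)M=-m\,(\zeta\cdot k)^2f_{m+2}\,,\qquad M(f_mM)=-(m+1)(\zeta\cdot k)^2f_{m+2}\,.
\ee
Choosing $\zeta=k$ shows that $f_m=0$ for all $m\geq3$.

Let $Y$ be the highest harmonic component of $f$, of degree $\ell$, and put $\beta:=Y(q)$. By (a), $\beta\neq0$. As $(k+tq)^2=k^2$, the coefficient $f_\ell$ is a power of $k^2$ times $\beta$, and $f_{\ell+1}=0$. Therefore
\be
\ell\leq2\,.
\ee
This bound is what reduces operators of arbitrary order to three cases. If $\ell=0$, Schur's lemma gives $R\cong R'$, and $f$ is a multiple of a power of $k^2$ times the identity.

Suppose that $\ell\geq1$. Complete $q$ to a basis $q,\tq,n_1,\dots,n_{D-2}$, where $\tq$ is null, $q\cdot\tq=1$, and the $n_i$ are orthonormal and transverse. Set $K=M(q,\tq)$. We recall the following from highest weight theory.
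\begin{itemize}
\item The eigenvalues of $K$ on $R$ run from $-s$ to $s$, where $s\in\half\mathbb{Z}$ is the first component of the highest weight. We denote the extreme eigenspaces by $R_{\pm s}$.
\item The $M(q,n_i)$ raise the eigenvalue by one. Their common kernel is $R_s$, and their images span the sum of all eigenspaces other than $R_{-s}$.
\item The spaces $R_{\pm s}$ are irreducible under the transverse $\so(D{-2})$. Either of them, together with $s$, determines $R$.
\item $s=0$ means $R=\one$, and $s=\half$ means that $R$ is a spinor. If $s=1$ and $R_{\pm1}$ is trivial, then $R=W$.
\end{itemize}
Equations (\ref{rec1}) and (\ref{rec2}) with $m=\ell$ give
\be
\beta M(q,n_i)=0\,,\qquad M(q,n_i)\beta=0\,.
\label{kill}
\ee
By equivariance, $\beta$ commutes with $\so(D{-2})$, and $[K,\beta]=\ell\beta$. So $\beta$ vanishes on all eigenspaces except $R_{-s}$ and defines an isomorphism
\be
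\beta:R_{-s}\longrightarrow R'_{s'}\,,\qquad s+s'=\ell\,.
\label{iso}
\ee
By Schur's lemma $\beta$ is unique up to scale, and by (a) so is $Y$.

\textit{The case $\ell=1$.} If $(s,s')=(0,1)$, then $R=\one$ and $R'_1$ is trivial. So $R'=W$ and $Y\propto k_p$. Likewise $(s,s')=(1,0)$ gives $R=W$, $R'=\one$ and $Y\propto k^p$. If $s=s'=\half$, both representations are spinors and (\ref{iso}) determines $R'$ from $R$. Clifford multiplication satisfies (\ref{kill}), so $Y\propto\gamma^pk_p$.

\textit{The case $\ell=2$.} Write $Y(k)=Y(k,k)$ with a symmetric bilinear $Y$. The only other possible harmonic component of $f$ has degree zero, and it contributes to $f_0$ alone. Equation (\ref{rec1}) with $m=1$, $k=n_i$ and $\zeta=n_j$ becomes
\be
2Y(n_i,q)\,M(q,n_j)=-\delta_{ij}\,\beta\,.
\label{two}
\ee
Since $(\tq\wedge n_i)q=-n_i$, equivariance gives $2Y(n_i,q)=-[M(\tq,n_i),\beta]$. Apply (\ref{two}) to $u\in R_{-s}$, which is annihilated by $M(\tq,n_i)$. With (\ref{kill}), the left-hand side becomes
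\be
\beta\,[M(\tq,n_i),M(q,n_j)]\,u=\beta\big(\delta_{ij}K-M(n_i,n_j)\big)u\,.
\ee
As $\beta$ is injective on $R_{-s}$, we obtain
\be
(1-s)\,\delta_{ij}\,u=M(n_i,n_j)\,u\,.
\ee
The symmetric part gives $s=1$, and the antisymmetric part shows that $R_{-1}$ is trivial. Thus $R=W$. Then (\ref{iso}) gives $R'=W$, and $Y\propto k_pk^q-\frac1Dk^2\delta_p^q$.

So every solution of (\ref{key}) is a combination of the symbols in Table~\ref{TAB}, with coefficients polynomial in $k^2$. Choose the bases $\{Y_i\}$ and $\{\bar Y_j\}$ so that they contain the harmonic parts of these symbols. Then (\ref{key}) and its mirror image imply that $c_{ij}$ in (\ref{fact}) vanishes unless both factors come from the table. Section~\ref{SECexist} realizes each remaining term by a covariant operator, and by (a) the terms are linearly independent. We have proved our first result.

\medskip\noindent
\textbf{Theorem 1.} \textit{Let $D\geq4$. Every covariant operator from $R\otimes\bR$ to $R'\otimes\bR'$ can be written uniquely as}
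\be
\cO=\sum_{m,X,\bar X}c_{m,X,\bar X}\,\Delta^mX\bar X+\cO'\,.
\label{main}
\ee
\textit{The sum is finite and has constant coefficients. The factor $X$ runs over the entries of Table~\ref{TAB} from $R$ to $R'$, and $\bar X$ over the mirror entries from $\bR$ to $\bR'$. The remainder $\cO'$ is covariant and vanishes on Minkowski space.}

\medskip
The proof used (T) only for Minkowski space and for linearized waves (\ref{wave}) with $q^2=q\cdot\eps=q\cdot\bar\eps=0$. These solve the NS-NS field equations. Hence no new flat symbols appear if covariance is required only on shell.

On spinors, $\Delta$ and $\Dir^2$ have the same flat symbol. So the flat limit of any covariant operator acting on $\rho$ or $\psi_\bp$, of any order and with values in any representation, is a polynomial in the four operators (\ref{four}). The mirror statement holds for the primed fermions.

\subsection{Operators with one or two derivatives}
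We now determine the remainder $\cO'$ for kinetic operators, assuming $D\geq5$. Work in the gauge $\bar e=e$. We say that $\cO$ has \textit{dimension} $N$ if it is a polynomial, with constant coefficients, in the Levi-Civita derivative $\nabla$, the Riemann tensor and
\be
J:=(H_{pqr},\partial_p\phi)\,,
\ee
and if every term contains $N$ derivatives. The fluxes are linear in the spin connection and $J$, so the covariant operators (\ref{first}) and (\ref{box}) have dimensions one and two. The remainder in (\ref{main}) then has the same dimension as $\cO$. It takes the form
\be
\cO'=Z_1(J)\quad(N=1)\,,\qquad\qquad\cO'=A^p(J)\nabla_p+Z_2\quad(N=2)\,,
\ee
where $Z_1$ and $A^p$ are linear in $J$, and $Z_2$ is a tensor of dimension two.

\medskip\noindent
\textbf{Lemma.} \textit{Fix a timelike $k$, and let $L(J)$ be linear in $J$, with values in a representation of the barred group. For $q$ not parallel to $k$, put $U=\{q,k\}^\perp$. Evaluate $L$ to first order on the waves $h_{p\br}\chi_q$ with $h\in U\otimes U$ and $\delta d=0$. If the resulting map on $U\otimes U$ is equivariant under the barred $\so(U)$ for all such $q$, then $L=0$.}

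\medskip\noindent
\textit{Proof.} On these waves, $H$ is proportional to $q$ wedged with the antisymmetric part of $h$, and $\partial\phi$ is proportional to $q\,\mathrm{tr}\,h$. The kernel of the map therefore contains all symmetric traceless $h$. Since $\dim U\geq3$, the complexified $U$ is irreducible, so the kernel has the form $U_0\otimes U$. It contains nondegenerate matrices, which forces $U_0=U$. Thus $L$ vanishes on $\partial\phi=q$, and on $H=q\wedge v\wedge w$ with $v,w\in U$. As $q$ varies, these span all values of $J$. \hfill$\square$

\medskip
For $N=1$, equation (\ref{Tt}) and the lemma give $Z_1=0$. For $N=2$ we proceed in three steps.

First, the function $\tau$ of $\cO'$ is the sum of a multiple of $A^p(J)k_p$ and a term independent of $k$. Rescaling $k$ leaves $U$ unchanged, so each term obeys (\ref{Tt}) separately. The lemma gives $A^pk_p=0$ for all timelike $k$, and hence $A^p=0$.

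Second, $Z_2$ is now a covariant tensor. Its variation about an arbitrary background is a covariant operator acting on $h_{p\br}\in W\otimes\bar W$ and on the scalar $\delta d$. By Theorem 1, an irreducible component of $Z_2$ can have a nonzero linearization about Minkowski space only if it lies in $W\otimes\bar W$ or is a scalar. In the first case the linearization is a combination of the four terms in the first expression below. In the second case it is a combination of the two terms in the second. Invariance under $h_{p\br}=\partial_\br\xi_p-\partial_p\xi_\br$, $\delta d=-\half\partial^a\xi_a$ fixes the relative coefficients:
\be
\Box h_{p\br}-\partial_p\partial^sh_{s\br}+\partial_\br\partial^\bs h_{p\bs}-2\partial_p\partial_\br\delta d\,,\qquad
\partial^p\partial^\br h_{p\br}-2\Box\,\delta d\,,
\ee
with $\Box=\partial^p\partial_p=-\partial^\bp\partial_\bp$. Up to normalization, these are therefore the linearizations of the covariant Ricci tensor $\mathcal{S}_{p\br}$ and scalar curvature $\mathcal{S}$ of DFT~\cite{Siegel,HHZ,JLPgeom}. Subtract the corresponding multiples of $\mathcal{S}_{p\br}$ and $\mathcal{S}$ from $Z_2$. At a point, the Riemann tensor and $\nabla J$ obey exactly the same linear relations as their linearizations. So no terms linear in them are left, and what remains is a quadratic form $Q(J,J)$.

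Third, evaluate $Q$ on two superposed waves. Take the first as in the lemma, and let the second have timelike momentum $k$ and arbitrary amplitudes $(h',\delta d')$. The relative rotations of $U$ act linearly on the amplitudes. The cross term $Q(J,J')$, viewed as a linear function of $(h',\delta d')$, thus satisfies the hypothesis of the lemma in its first argument. So it vanishes. The values of $J'$ span everything as $k$ varies, and hence $Q=0$.

\medskip\noindent
\textbf{Theorem 2.} \textit{Let $D\geq5$. On arbitrary backgrounds, the covariant operators of dimension one are exactly the multiples of (\ref{first}) and of their mirror images. Those of dimension two are exactly the linear combinations of $\Delta$, of the products $X\bar X$ of order two, and of multiplications by $\mathcal{S}$ and $\mathcal{S}_{p\br}$. In the last case the indices are contracted with any tensor invariant under both Lorentz groups.}

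\medskip
In particular, (\ref{four}) lists all covariant one-derivative operators on $\rho$ and $\psi_\bp$. Likewise the box operator is the only covariant dimension two extension of $\Box$, up to terms that vanish by the NS-NS field equations. For $D\geq5$ this identifies (\ref{box}) with the operator of~\cite{LP}, up to such terms and normalization.

\section{Ghost-free matter\label{SECghost}}
Consider a free theory in $D\geq4$ with finitely many fields $\Psi$ and gauge parameters $\Lambda$, all in finite-dimensional representations of the two Lorentz groups. Let the field equations and gauge transformations be
\be
\mathsf{E}\Psi=0\,,\qquad\delta\Psi=\mathsf{G}\Lambda\,,
\ee
where $\mathsf{E}$ and $\mathsf{G}$ are covariant operators and $\mathsf{E}\mathsf{G}=0$ on Minkowski space. We allow mass terms, higher derivatives, auxiliary fields and constraints, the last as components of $\mathsf{E}$. The states of real momentum $k\neq0$ form the space $\ker\sigma_{\mathsf{E}}(k)/\mathrm{im}\,\sigma_{\mathsf{G}}(k)$.

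Suppose that $R$ is not elementary. The only entry of Table~\ref{TAB} that starts or ends at $R$ is the identity. By Theorem 1, the fields whose unbarred representation is $R$ decouple from all others on Minkowski space, and every symbol acts trivially on their $R$ index. Their states therefore form a direct summand
\be
R\otimes\cN(k)\,,
\label{states}
\ee
where $\cN(k)$ is a representation of the little group of $k$, acting through the barred generators. In other words, the entire noncompact unbarred Lorentz group acts on this sector as an internal symmetry. If $\cN(k)\neq0$, this is incompatible with positivity, in the following two senses.

\begin{enumerate}
\item \textit{Massless states, with or without an action.} Let $k^2=0$, and let $n\perp k$ be a unit vector. The null rotation $k\wedge n$ of the little group acts on (\ref{states}) as
\be
M(k,n)\otimes1+1\otimes\bM(k,n)\,.
\ee
Both terms are nilpotent, and the first is nonzero because $R$ is nontrivial. The sum is therefore nilpotent and nonzero. Such an operator cannot be anti-Hermitian, so the states carry no Lorentz invariant positive definite inner product.

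\item \textit{States of any mass, with an action.} Let the Lagrangian be $\Psi^\dagger\Theta\,\mathsf{E}\Psi$. Here $\Theta$ is a constant pairing invariant under both Lorentz groups, and $\Theta\sigma_{\mathsf{E}}(k)$ is Hermitian for real $k$. The norm of a mode $u$, defined by the conserved current, is proportional to
\be
u^\dagger\,\Theta\,\frac{\partial\sigma_{\mathsf{E}}}{\partial k_0}\,u\,.
\label{norm}
\ee
The elementary representations are closed under conjugation and duality. So the sum of the sectors (\ref{states}) over non-elementary $R$ is orthogonal to the remaining states. On this sum the form (\ref{norm}) is invariant under the unbarred group at fixed $k$. If it were semidefinite and nonzero, dividing by its null space would give a finite-dimensional unitary representation of $\Spin(1,D{-1})$ with nontrivial constituents. No such representation exists. The form is therefore indefinite or identically zero.
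\end{enumerate}
The same arguments apply to $\bR$. This proves our third result.

\medskip\noindent
\textbf{Theorem 3.} \textit{Suppose that a covariant free theory has an action whose norm (\ref{norm}) is definite on the states of each momentum. Alternatively, suppose that its states are massless and form unitary representations of the Poincar\'e group. Then all its states are carried by fields in}
\be
\{\one,\,W,\,S\}\otimes\{\one,\,\bar W,\,\bar S\}\,.
\label{nine}
\ee
\textit{Any other field decouples on Minkowski space and does not propagate.}

\medskip
The fermionic entries of (\ref{nine}) are $S\otimes\one$, $S\otimes\bar W$, $\one\otimes\bar S$ and $W\otimes\bar S$. These are the unprimed and primed dilatinos and gravitinos of~\cite{JLP}. The bosonic entries are those of a scalar, a barred or unbarred vector, the NS-NS fluctuation $h_{p\bq}$ and the R-R bispinor. No propagating field has spin greater than two. This bound does not forbid mass terms, and a ghost-free massive extension of linearized DFT is given in~\cite{HNZ}.

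\section{Summary and comments\label{SECsum}}
We have shown that gauge covariance and T-duality along isometries reduce the search for linear wave operators to the single identity (\ref{key}). Its solutions are listed in Table~\ref{TAB}, and all of them extend to curved backgrounds. The Dirac operators of~\cite{JLP} are therefore complete, and the fermion representations on which they act are the only ones that can propagate without ghosts.

The identity (\ref{key}) has a geometric meaning. It is the form that (\ref{Ward}) takes when the barred momentum of the gauge parameter is set to zero. The gauge transformation is then an isometry of a flat non-Riemannian background~\cite{MP}, one of the supertranslations found by Blair, Oling and Park~\cite{BOP}. This observation motivated our proof, although the proof itself uses Riemannian backgrounds only.

Our results restrict the description of massive string modes. For a symmetric traceless tensor in the unbarred indices, the equation $(\Delta-m^2)T=0$ of~\cite{LP} is covariant. By Theorem 1, however, the transversality condition $\partial^pT_{pq}=0$ has no covariant completion. By Theorem 3, no finite set of auxiliary or Stueckelberg tensors can remove the ghosts while keeping such a field propagating. A unitary description of these modes must therefore give up one of our assumptions. One possibility is to deform the transformation laws by derivative terms, as is done for the massless fields at order $\alpha'$~\cite{HSZ,MN}. Another is to use infinitely many fields, as in the higher spin proposal of~\cite{BP}.

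Two problems are not addressed here. Beyond dimension two we have not classified the remainder $\cO'$, which contains non-minimal couplings to the background. Nor have we classified operators that are nonlinear in the matter fields. The Ward identity has an evident multilinear analogue, and it would be interesting to use it to determine the covariant interactions among the fields (\ref{nine}).

\end{document}
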